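\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\ter}{ter}

\begin{document}

\title[Hamilton cycles and independence number]{Hamilton cycles in oriented graphs with given independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strongly connected oriented graph $G$ of sufficiently large order $n$
is Hamiltonian whenever $\delta^+(G)+\delta^-(G)\ge n/2+\alpha(G)-2$, where $\alpha(G)$ is the
independence number. The bound is best possible for each value of $\alpha(G)$ between $2$ and $n/4$.
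It follows that for large $n$ the condition $\delta(G)+\delta^+(G)+\delta^-(G)\ge (3n-3)/2$ forces a
Hamilton cycle. This proves a conjecture of H\"aggkvist from 1993 for all large $n$.
The exact semi-degree theorem of Keevash, K\"uhn and Osthus is another consequence.
We also obtain an approximate Ore-type version.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{oriented graph} is a digraph without cycles of length two. We denote the minimum outdegree
and the minimum indegree of a digraph $G$ by $\delta^+(G)$ and $\delta^-(G)$. The smaller of the two
is the \emph{minimum semi-degree} $\delta^0(G)$. We write $\delta(G)$ and $\alpha(G)$ for the minimum
degree and the independence number of the underlying undirected graph.
All paths and cycles are directed.

Ghouila-Houri~\cite{GH} extended Dirac's theorem by showing that a digraph of order $n$ with
$\delta^0(G)\ge n/2$ is Hamiltonian. In 1979 Thomassen~\cite{Th} asked for the corresponding threshold in
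oriented graphs. H\"aggkvist~\cite{Ha} gave non-Hamiltonian examples with semi-degree close to $3n/8$.
For large $n$, H\"aggkvist and Thomason~\cite{HT} proved that $(5/12+\eps)n$ suffices, and Kelly,
K\"uhn and Osthus~\cite{KellyKO} lowered this to $(3/8+\eps)n$. Keevash, K\"uhn and
Osthus~\cite{KeevashKO} then showed that the exact condition for large $n$ is $\delta^0(G)\ge(3n-4)/8$.

H\"aggkvist also proposed a more flexible condition, in which a large minimum degree can make up for a
small semi-degree. Put $\delta^*(G):=\delta(G)+\delta^+(G)+\delta^-(G)$.

\begin{conjecture}[H\"aggkvist~\cite{Ha}]\label{conj}
If $G$ is an oriented graph of order $n$ and $\delta^*(G)>(3n-3)/2$, then $G$ is Hamiltonian.
\end{conjecture}

He proved that such a graph is strongly connected and has a $1$-factor. The main result
of~\cite{KellyKO} is that $\delta^*(G)\ge(3/2+\eps)n$ gives a Hamilton cycle when $n$ is large.
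To our knowledge this has not been improved; the conjecture is listed as open in
\cite[Conjecture~14]{survey} and in \cite[Conjecture~8.1]{CCDOW}.
We prove the conjecture for large $n$. In fact, we show that the minimum degree is needed only through the
inequality $\alpha(G)\le n-\delta(G)$.

\begin{theorem}\label{thm:main}
There is an integer $N$ such that every strongly connected oriented graph $G$ of order $n\ge N$ with
\begin{equation}\label{eq:main}
\delta^+(G)+\delta^-(G)\ge n/2+\alpha(G)-2
\end{equation}
contains a Hamilton cycle.
\end{theorem}

Since $\delta^+(G)+\delta^-(G)\le\delta(G)\le n-\alpha(G)$, condition~(\ref{eq:main}) can hold only if
$\alpha(G)\le n/4+1$. It is best possible for every $n$ and every value $2\le\alpha(G)\le n/4$
(see Proposition~\ref{prop:example}). When $\alpha(G)=o(n)$, the theorem shows that a semi-degree of
$(1/4+o(1))n$ is enough, even if $G$ is far from being a tournament.

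\begin{corollary}\label{cor:Haggkvist}
Let $G$ be an oriented graph of order $n\ge N$ with $\delta^*(G)\ge(3n-4)/2$. Then $G$ is Hamiltonian,
unless it consists of two disjoint regular tournaments together with all edges from one of them to the other.
In particular, $\delta^*(G)\ge(3n-3)/2$ forces a Hamilton cycle, and Conjecture~\ref{conj} holds for $n\ge N$.
\end{corollary}

To deduce this, note that $\delta(G)\le n-\alpha(G)$ gives~(\ref{eq:main}). So we may assume that $G$ is not
strongly connected, and thus has a vertex partition $X,Y$ with no edge from $X$ to $Y$. Then
$\delta^+(G)\le(|X|-1)/2$, $\delta^-(G)\le(|Y|-1)/2$ and $\delta(G)\le n-1$. These bounds add up to
$(3n-4)/2$, so all three are equalities and $G$ is one of the exceptions.

The exceptions have $\delta^*(G)=(3n-4)/2$ and $\delta^0(G)<n/4$. As $\delta^*(G)\ge4\delta^0(G)$ always holds,
Corollary~\ref{cor:Haggkvist} also contains the theorem of Keevash, K\"uhn and Osthus.
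We have not computed $N$, and Conjecture~\ref{conj} remains open for small~$n$.

Our method gives the following Ore-type result as well.

\begin{theorem}\label{thm:Ore}
For every $\eps>0$ there is an integer $N=N(\eps)$ such that the following holds. If $G$ is an oriented graph of
order $n\ge N$ and $d^+(x)+d^-(y)\ge(1/2+\eps)n+\alpha(G)$ for all distinct $x,y$ with $xy\notin E(G)$, then
$G$ contains a Hamilton cycle.
\end{theorem}

This extends the Ore-type theorem of~\cite{KellyKO}, where the lower bound is $(3/4+\eps)n$, because that bound forces
$\alpha(G)\le n/4$. Chang, Cheng, Dai, Ouyang and Wang~\cite{CCDOW} replaced $(3/4+\eps)n$ by the exact value
$(3n-3)/4$. Neither their result nor Theorem~\ref{thm:Ore} implies the other.

For undirected graphs, conditions involving the independence number are classical. Chv\'atal and
Erd\H{o}s~\cite{CE} compared it with the connectivity, and Nash-Williams~\cite{NW} proved that a
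$2$-connected graph with $\delta(G)\ge\max\{(n+2)/3,\alpha(G)\}$ is Hamiltonian. Li and Ning~\cite{LN} recently
proved a near-linear Chv\'atal--Erd\H{o}s condition for digraphs. It concerns the largest set spanning no
$2$-cycle, and so it does not apply to oriented graphs.

Section~\ref{sec:notation} fixes the notation and describes the extremal example.
In Section~\ref{sec:tools} we prove a local form of the Gallai--Milgram theorem and outline the rest of the
argument. Section~\ref{sec:sparse} gives a sufficient condition for a Hamilton cycle in a general digraph.
We use it to prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:Ore} in
Section~\ref{sec:Ore}. The Regularity lemma is not needed.

\section{Notation and the extremal example}\label{sec:notation}

Digraphs have no loops or parallel edges, but may have $2$-cycles. The edge $xy$ has \emph{tail} $x$ and
\emph{head} $y$. When $G$ is clear from the context we write $V$, $\delta^+$, $\delta^-$ and $\alpha$ for
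$V(G)$, $\delta^+(G)$, $\delta^-(G)$ and $\alpha(G)$. The sets of outneighbours and of inneighbours of the
vertices in $X$ are $N^+(X)$ and $N^-(X)$. For sets $S$ and $T$, which may intersect, an
\emph{$S$-$T$ edge} is an edge with tail in $S$ and head in $T$. The number of such edges is $e(S,T)$.
A \emph{matching} is a set of vertex-disjoint edges. The sizes of sets called $A,B,C,D$ are always denoted by
$a,b,c,d$.

A \emph{path system} $\cP$ is a family of vertex-disjoint paths, where a path may be a single vertex.
It is a \emph{path cover} of $G$ if it covers $V(G)$. We write $\ini(\cP)$ and $\ter(\cP)$ for the sets of
initial and of terminal vertices of its paths. If $y$ is a non-initial vertex of a path in $\cP$, then $y^-$
denotes its predecessor.

An orientation of a graph is \emph{balanced} if the indegree and the outdegree differ by at most one at each
vertex. Every graph has such an orientation, by Euler's theorem. The next example is a variant of the one given by
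H\"aggkvist~\cite{Ha} (see also~\cite{KellyKO,KeevashKO}).

\begin{proposition}\label{prop:example}
Let $n\ge24$ and $2\le\alpha\le n/4$ be integers. There is a strongly connected oriented graph $G$ of order $n$
without a $1$-factor such that $\alpha(G)=\alpha$, $\delta(G)=n-\alpha$ and
$\delta^+(G)+\delta^-(G)=\lceil n/2\rceil+\alpha-3$.
\end{proposition}

\begin{proof}
Take disjoint sets $A,B,C,D$ with $d=\alpha$, $b=\alpha-1$ and $a+c=n-2\alpha+1$, where $a$ is odd and
$|a-c|\le2$. Then $a,c\ge\max\{b,5\}$. Place balanced tournaments on each of $A$, $B$ and $C$, and a balanced
orientation of the complete bipartite graph between $B$ and $D$. Add all edges from $A$ to $B$, from $B$ to $C$,
from $C$ to $A\cup D$ and from $D$ to $A$. The resulting graph $G$ is strongly connected. Two vertices are
non-adjacent precisely if both lie in $D$, so $\alpha(G)=\alpha$ and $\delta(G)=n-\alpha$.

The vertices of $A$ have outdegree $(a-1)/2+b$. Those of $B$, $C$ and $D$ have outdegree at least $c+b-1$, $a+d$ and
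$a+\lfloor b/2\rfloor$ respectively, and none of these is smaller. In the same way the minimum indegree is
attained in $C$, where it equals $\lfloor(c-1)/2\rfloor+b$. Hence
$\delta^++\delta^-=\lfloor(a+c-2)/2\rfloor+2b=\lceil n/2\rceil+\alpha-3$.
Finally, $N^+(A\cup D)\subseteq A\cup B$ and $b<d$, so there is no $1$-factor.
\end{proof}

These graphs have $\delta^*(G)=\lceil(3n-4)/2\rceil-1$. Together with the exceptions in
Corollary~\ref{cor:Haggkvist}, which exist for every even $n$, they show that for each large $n$ the least value
of $\delta^*(G)$ forcing a Hamilton cycle is exactly $\lceil(3n-3)/2\rceil$.

\section{The Gallai--Milgram theorem and an overview}\label{sec:tools}

\subsection{A local form of the Gallai--Milgram theorem}
A \emph{reduction} of a path system $\cQ$ is a path system $\cR$ on the same vertex set such that
$|\cR|=|\cQ|-1$, $\ini(\cR)\subseteq\ini(\cQ)$ and $\ter(\cR)\subseteq\ter(\cQ)$. We call $\cQ$
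\emph{reducible} if it has a reduction. The theorem of Gallai and Milgram~\cite{GM} states that every digraph has a
path cover with at most $\alpha$ paths. Its usual inductive proof (see e.g.~\cite{Bondy}) removes one terminal
vertex at a time. By removing many at once we obtain a reduction which involves few paths.

\begin{lemma}\label{lem:GM}
Let $G$ be a digraph and let $s$ be a positive integer. Suppose that $\cQ$ is a path system in $G$ with at least
$\alpha(G)+s$ paths and with $h$ vertices in total. Then $\cQ$ has a reducible subsystem with at most $2h/s+1$ paths.
\end{lemma}

\begin{proof}
We use induction on $h$. Let $M$ be a maximal matching in $G[\ter(\cQ)]$. The terminal vertices missed by $M$
are independent, so $|M|\ge s/2$. If $uv\in M$ and $v$ forms a path of $\cQ$ on its own, then the two paths ending
in $u$ and $v$ form a reducible subsystem. This suffices as $h\ge s$.

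Otherwise delete the heads of all edges of $M$ from their paths. The new system has the same number of paths and at
most $h-s/2$ vertices. By induction it has a subsystem $\cQ^*$ of at most $2h/s$ paths with a reduction $\cR$.
Let $w$ be the unique vertex in $\ter(\cQ^*)\sm\ter(\cR)$, and let $\cQ_0$ consist of the paths of $\cQ$
corresponding to those in $\cQ^*$. For each deleted vertex $v$ of $\cQ_0$ with $v^-\ne w$, append $v$ to the path of
$\cR$ which ends in $v^-$. This turns $\cR$ into a reduction of $\cQ_0$, unless $w=v^-$ for some $uv\in M$.
In that case, add the path of $\cQ$ ending in $u$ to both $\cQ_0$ and $\cR$ if it is not yet in $\cQ_0$.
Now $u$ is a terminal vertex of $\cR$, and appending $v$ to $u$ gives a reduction of $\cQ_0$.
\end{proof}

Repeated application with $s=1$ yields the following well-known version of the Gallai--Milgram theorem.

\begin{corollary}\label{cor:GM}
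For every path system $\cQ$ in a digraph $G$ there is a path system $\cR$ on the same vertex set with
$|\cR|\le\alpha(G)$ and $\ter(\cR)\subseteq\ter(\cQ)$.
\end{corollary}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
The obstruction in Proposition~\ref{prop:example} is the pair $S=A\cup D$, $T=C\cup D$. It satisfies $|S|+|T|>n$
and $e(S,T)=0$. Earlier proofs~\cite{KellyKO,KeevashKO} rest on the fact that, away from the extremal case, no pair
comes close to having these properties. In other words, $G$ is an expander.
This is no longer true under~(\ref{eq:main}). For example, $S\cap T$ may be a large set which spans very few edges but
contains no large independent set. A Hamilton cycle may then have to use linearly many of these edges.

In Section~\ref{sec:sparse} we show that such pairs do no harm as long as $V\sm(S\cup T)$ is noticeably larger
than $\alpha(G)$. Lemma~\ref{lem:GM} supplies the edges that are needed from $S$ to $T$.
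If some pair fails this test, then~(\ref{eq:main}) forces $G$ to split into two bipartite expanders. We balance these exactly
by a few short paths and then close up a Hamilton cycle. All of this requires the semi-degree to be linear in $n$,
which~(\ref{eq:main}) does not guarantee. If it is not linear, then $G$ is almost a regular tournament, and we cover the
few vertices of small degree by means of Corollary~\ref{cor:GM}.

\section{Sparse pairs}\label{sec:sparse}

Let $G$ be a digraph of order $n$. A pair $(S,T)$ of vertex sets is \emph{$(\eta,\nu)$-sparse} if
\[
|S|,|T|\ge\eta n/4,\qquad |S|+|T|\ge(1-\nu)n\qquad\text{and}\qquad e(S,T)\le\nu n^2 .
\]

\begin{theorem}\label{thm:sparse}
For all $\eta,\nu\in(0,1)$ there is an integer $N(\eta,\nu)$ such that the following holds. Let $G$ be a digraph of order
$n\ge N(\eta,\nu)$ with $\delta^0(G)\ge\eta n$. Suppose that every $(\eta,\nu)$-sparse pair $(S,T)$ satisfies
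\begin{equation}\label{eq:outside}
|V\sm(S\cup T)|\ge\alpha(G)+3\nu n .
\end{equation}
Then $G$ contains a Hamilton cycle.
\end{theorem}

The case where $G$ has no sparse pair at all is a form of the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} on
robust outexpanders. We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Absorbers
built from alternating paths were used by Lo and Patel~\cite{LP} in their proof of the result of~\cite{KOT}.

Decreasing $\nu$ weakens the hypothesis, so we may assume that $\nu\le\eta/100$. For the rest of this section $G$ is
as in Theorem~\ref{thm:sparse} and $n$ is sufficiently large. `Sparse' means $(\eta,\nu)$-sparse, and `bounded' means
bounded in terms of $\eta$ and $\nu$ only. By~(\ref{eq:outside}), every sparse pair satisfies
\begin{equation}\label{eq:inside}
|S\cap T|=|S|+|T|-n+|V\sm(S\cup T)|\ge\alpha+2\nu n .
\end{equation}

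\subsection{Short paths and zigzags}
A \emph{$t$-zigzag from $w$ to $z$} is a sequence of distinct vertices $w_1,z_1,w_2,z_2,\dots,w_t,z_t$ with
$w_1=w$ and $z_t=z$ such that $z_iw_i$ is an edge for all $i\le t$ and $z_iw_{i+1}$ is an edge for all $i<t$.

\begin{lemma}\label{lem:connect}
Let $W\subseteq V$ with $|W|\le\sqrt n$, and let $w,z\in V\sm W$ be distinct. Then $G-W$ contains
\begin{itemize}
\item[(i)] a path of bounded length from $w$ to $z$;
\item[(ii)] a $t$-zigzag from $w$ to $z$, where $t$ is odd and bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X_i$ be the set of vertices which can be reached from $w$ in at most $i$ steps in $G-W$. Suppose that $i\ge1$ and
$z\notin X_{i+2}$. Put $S:=X_i$ and $T:=V\sm(W\cup X_{i+1})$. Then $S\supseteq N^+(w)\sm W$,
$T\supseteq N^-(z)\sm W$ and $e(S,T)=0$. Since $S\cap T=\emptyset$, the pair is not sparse by~(\ref{eq:inside}).
Hence $|S|+|T|<(1-\nu)n$, and so $|X_{i+1}\sm X_i|\ge\nu n/2$. This can happen for at most $2/\nu$ values of $i$.

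(ii) Among any $\lceil3/\eta\rceil$ inneighbours of $w$, two have a common outneighbour outside any given set of at most
$\eta n/2$ vertices. So there are distinct vertices $u_1,u_2,v_1,w'\notin W\cup\{w,z\}$ such that
$u_1w$, $u_2w$, $u_1v_1$, $u_2v_1$ and $u_2w'$ are edges. Put $W_0:=W\cup\{w,u_1,v_1,u_2\}$. A zigzag from $w'$ to $z$ in
$G-W_0$ can be preceded either by $w,u_2$ or by $w,u_1,v_1,u_2$, and one of the two choices makes $t$ odd.
It thus suffices to find a zigzag of bounded length from $w'$ to $z$ in $G-W_0$. Suppose that there is none.

Let $\gamma:=\nu\eta/10$. Consider oriented trees $H\subseteq G-W_0-z$ with vertex classes $H^+$ and $H^-$ such that
$w'\in H^-$ and all edges of $H$ go from $H^+$ to $H^-$. Put $S:=N^-(H^-)$ and $R:=N^+(H^+)$, where the neighbourhoods are taken in $G$.
Choose $H$ so as to maximize
\[
|S|+|R|-\gamma n|H| .
\]
Comparison with the tree consisting of $w'$ alone shows that $|H|\le2/\gamma+1$. So $W':=W_0\cup V(H)\cup\{z\}$ has at
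most $\gamma n$ vertices. Any vertex of $S\sm W'$ could be added to $H^+$, and so it has at most $\gamma n$ outneighbours outside $R$.
Similarly, any vertex of $R\sm W'$ has at most $\gamma n$ inneighbours outside $S$. Therefore
\begin{equation}\label{eq:SR}
e(S,V\sm R)\le2\gamma n^2\qquad\text{and}\qquad e(V\sm S,R)\le2\gamma n^2 .
\end{equation}
Call a vertex of $V\sm R$ \emph{typical} if it has at least $\eta n/2$ inneighbours outside $S$. By~(\ref{eq:SR}), all but
at most $4\gamma n/\eta\le\nu n/2$ vertices of $V\sm R$ are typical.

We claim that each of $S$, $R$, $V\sm R$ and $V\sm S$ has at least $\eta n/2$ vertices. The set $S$ contains $N^-(w')$.
The set $R$ contains all but $\gamma n$ outneighbours of any vertex in $S\sm W'$. If $z$ had an outneighbour
$v\in R\sm W'$, we could add $v$ to $H^-$ and $z$ to $H^+$, and the resulting tree would contain the required zigzag.
So $|V\sm R|\ge\eta n-|W'|$. In particular there is a typical vertex, which gives the bound for $V\sm S$.

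It follows that one of the pairs $(S,V\sm R)$ and $(V\sm S,R)$ is sparse. Using~(\ref{eq:inside}) in the first case
and~(\ref{eq:outside}) in the second, we get $|S\sm R|\ge\alpha+2\nu n$. Thus $S\sm(R\cup W')$ contains more than
$\alpha$ typical vertices, and some edge $uv$ joins two of them. Add $u$ to $H^+$, and add $v$ to $H^-$ by means of this edge.
Then $|S|$ grows by at least $\eta n/2>2\gamma n$, contrary to the choice of $H$.
\end{proof}

\begin{lemma}\label{lem:absorb}
There is a cycle $Z$ in $G$ with $|Z|\le\sqrt n$ such that if $G-V(Z)$ has a path cover with at most
$\eta^2n^{1/4}/2$ paths, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Choose $r:=\lceil n^{1/4}\rceil$ pairs $(w,z)\in V^2$ independently and uniformly at random. Say that $(w,z)$
\emph{serves} $(x,y)$ if $xw$ and $zy$ are edges. For fixed $(x,y)$ this has probability at least $\eta^2$. By Chernoff's
bound, with probability $1-o(1)$ every $(x,y)\in V^2$ is served by at least $\eta^2r/2$ of the chosen pairs. Also, with
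probability $1-o(1)$ the $2r$ chosen vertices are distinct. Fix a choice with both properties.

For each chosen pair $(w,z)$ take a zigzag $w_1,z_1,\dots,w_t,z_t$ from $w$ to $z$ with $t$ odd, and for each $i<t$ take a
path $Q_i$ from $w_i$ to $z_{i+1}$. This gives a path
\[
P(w,z):=z_1Q_1Q_2\dots Q_{t-1}w_t
\]
(which is just $z_1w_1$ if $t=1$). Then join the $r$ paths $P(w,z)$ into a cycle $Z$. By Lemma~\ref{lem:connect}, all the
zigzags and connecting paths can be chosen one after another, with bounded length and with new interior vertices, because only
$O(n^{1/4})$ vertices are ever used.

Let $P$ be a path from $y$ to $x$ in $G-V(Z)$ and suppose that $(w,z)$ serves $(x,y)$. As $t$ is odd,
\[
z_1\,Q_2Q_4\dots Q_{t-1}\,P\,Q_1Q_3\dots Q_{t-2}\,w_t
\]
is a path. It has the same ends as $P(w,z)$ and covers exactly the vertices of $P(w,z)$ and $P$. Given a path cover as in the
lemma, we can greedily assign a different serving pair to each of its paths, and insert all of them into $Z$ in this way.
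\end{proof}

\subsection{Covering by a bounded number of paths}
Theorem~\ref{thm:sparse} follows at once from Lemma~\ref{lem:absorb} and the next lemma, applied with $W=V(Z)$.

\begin{lemma}\label{lem:cover}
If $|W|\le\sqrt n$, then $G-W$ has a path cover with a bounded number of paths.
\end{lemma}

\begin{proof}
Put $V':=V\sm W$. Let $p$ be the least number of paths in a path cover of $G-W$, and call a cover with $p$ paths
\emph{optimal}. For an optimal cover $\cP$ let $Y_m(\cP)$ be the set of vertices in $V'$ with at least $m$ inneighbours in
$\ter(\cP)$. Let $f(m)$ be the maximum of $|Y_m(\cP)|$ over all optimal covers.

Put $\ell:=\lceil2/\nu\rceil+1$, $m_0:=1$ and $m_{i+1}:=m_i+\ell\lceil4m_i/\nu\rceil$. Since $0\le f\le n$, there is an
$i\le4/\nu$ with $f(m_i)-f(m_{i+1})<\nu n/4$. Write $m:=m_i$, $q:=\lceil4m/\nu\rceil$ and $M:=m_{i+1}=m+q\ell$.
These numbers are bounded, and
\begin{equation}\label{eq:gap}
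f(m)<f(M)+\nu n/4 .
\end{equation}
We suppose that $p\ge4M/\eta$ and derive a contradiction.

Fix an optimal cover $\cP$ for which $Y:=Y_M(\cP)$ has size $f(M)$. Counting the edges from $\ter(\cP)$ to $V'$ gives
$3p\eta n/4\le p|Y|+Mn$, so $|Y|\ge\eta n/2$. No initial vertex of an optimal cover has two terminal vertices as
inneighbours, since one of them would lie on another path and we could join the two paths. In particular, each $y\in Y$ has a
predecessor $y^-$ in $\cP$. Put $X:=\{y^-:y\in Y\}$.

\medskip\noindent
\textbf{Claim 1.} \emph{Let $Y_0\subseteq Y$ with $|Y_0|\le q\ell$. One can obtain an optimal cover $\cP'$ from $\cP$ by
replacing, for each $y\in Y_0$, the edge $y^-y$ with an edge from $\ter(\cP)$ to $y$.}

\smallskip\noindent
Treat the vertices $y\in Y_0$ in turn. Each step uses up one vertex of $\ter(\cP)$. So when we reach $y$, at least two of
its inneighbours in $\ter(\cP)$ are still terminal. One of them, say $x$, does not lie on the current path through $y$.
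Replacing $y^-y$ by $xy$ creates no cycle and keeps the number of paths. This proves the claim.

Note that $\ini(\cP')=\ini(\cP)$, and that $\ter(\cP')$ contains $y^-$ for all $y\in Y_0$ as well as all but $|Y_0|$
vertices of $\ter(\cP)$. It follows that an initial vertex of $\cP$ has at most one inneighbour in $X$, since any two
vertices of $X$ can be made terminal simultaneously. Thus $|Y|=|X|\le n-\eta n+1$.
Put $T:=V\sm Y$ and let $S$ be the set of vertices in $V'$ with at most $\nu n$ outneighbours in $T$.

\medskip\noindent
\textbf{Claim 2.} \emph{If $\cP^*$ is an optimal cover with $|\ter(\cP)\sm\ter(\cP^*)|\le q\ell$, then
$|\ter(\cP^*)\sm S|<q$.}

\smallskip\noindent
As $M=m+q\ell$, we have $Y\subseteq Y_m(\cP^*)$. Suppose that $q$ terminal vertices of $\cP^*$ lie outside $S$. Together they
send at least $q\nu n/2$ edges to $V'\sm Y$. The vertices which receive fewer than $m$ of these edges account for at most
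$mn\le q\nu n/4$ of them. So at least $\nu n/4$ vertices of $V'\sm Y$ lie in $Y_m(\cP^*)$. This
contradicts~(\ref{eq:gap}) and proves the claim.

\medskip
The two claims imply that $|X\sm S|<q$. Hence $|S|\ge|Y|-q$, and the pair $(S,T)$ is sparse.
So~(\ref{eq:outside}) gives $|Y\sm S|\ge\alpha+3\nu n$. For each $y\in Y\sm S$ with $y^-\in S$, let $Q_y$ be the longest subpath of
$\cP$ which ends in $y^-$ and lies within $S$. These paths are disjoint and there are at least $\alpha+3\nu n-q$ of them.
Applying Lemma~\ref{lem:GM} $q$ times with $s=\lceil\nu n\rceil$, we find among them disjoint reducible systems
$\cQ_1,\dots,\cQ_q$, each with at most $\ell$ paths.

Let $Y_0$ be the set of all $y$ for which $Q_y$ belongs to one of these systems, and let $\cP'$ be given by Claim~1.
Since $Y_0\cap S=\emptyset$, the covers $\cP$ and $\cP'$ have the same edges with head in $S$. So the paths $Q_y$ with
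$y\in Y_0$ are final segments of distinct paths of $\cP'$, and any edge of $\cP'$ entering the first vertex of such a segment has its tail
outside $S$.

Now replace each $\cQ_j$ by a reduction. Exactly one initial vertex $v_j$ of $\cQ_j$ is not initial in the reduction. Delete the
edge of $\cP'$ entering $v_j$, if there is one, and keep the edges entering the other initial vertices of $\cQ_j$. As only final segments have
been rearranged, the result $\cP^*$ is a path cover of $G-W$. If some $v_j$ had no entering edge, then $\cP^*$ would have fewer
than $p$ paths. So $\cP^*$ is optimal, and the tails of the $q$ deleted edges are terminal vertices of $\cP^*$ outside $S$.
No vertex of $\ter(\cP)$ lies on a path $Q_y$, so $\ter(\cP)\cap\ter(\cP')\subseteq\ter(\cP^*)$. This contradicts Claim~2.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Expanding pairs}\label{sec:expanding}
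From now on $G$ runs through a sequence of digraphs whose order $n$ tends to infinity, and vertex sets are chosen for each member of
the sequence. We write $\Omega(n)$ for a quantity which is at least $\kappa n$ for some constant $\kappa>0$ and all large $n$.
In statements about many vertices, $o(n)$ and $\Omega(n)$ are uniform over these vertices, and \emph{almost all} means all but
$o(n)$. We pass to subsequences freely. In particular, we may assume that any given quantity between $0$ and $n$ is either $o(n)$ or $\Omega(n)$.

Applying Theorem~\ref{thm:sparse} with $\eta$ fixed and with $\nu$ tending to zero sufficiently slowly gives the following.

\begin{corollary}\label{cor:sparse}
If the digraphs $G$ are not Hamiltonian and $\delta^0(G)=\Omega(n)$, then there are sets $S,T$ of size $\Omega(n)$ such that
\[
|S|+|T|\ge n-o(n),\qquad e(S,T)=o(n^2),\qquad |V\sm(S\cup T)|\le\alpha(G)+o(n).
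\]
\end{corollary}

Let $X,Y\subseteq V$ be sets of size $\Omega(n)$ with $|X|=|Y|+o(n)$. We call $(X,Y)$ \emph{expanding} if there is no subsequence
along which one can find $X'\subseteq X$ and $Y'\subseteq Y$ with
\begin{equation}\label{eq:witness}
|X'|,|Y'|=\Omega(n),\qquad|X'|+|Y'|\ge|X|-o(n),\qquad e(X',Y')=o(n^2).
\end{equation}
This property is unaffected if $X$ and $Y$ are changed by $o(n)$ vertices. We say that $(X,Y)$ has \emph{linear degrees} if every vertex of
$X$ has $\Omega(n)$ outneighbours in $Y$ and every vertex of $Y$ has $\Omega(n)$ inneighbours in $X$.
The device in the next lemma, of identifying the two sides of a bipartite expander, is also used by Lo, Patel and Y{\i}ld{\i}z~\cite{LPY}.

\begin{lemma}\label{lem:close}
Suppose that $(X,Y)$ is expanding and has linear degrees, and let $\pi:Y\to X$ be a bijection. Let $H$ be the digraph on $X$ which has
an edge from $x$ to $\pi(y)$ whenever $xy$ is an $X$-$Y$ edge of $G$ and $x\ne\pi(y)$. Then $H$ is Hamiltonian for all large $n$.
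In particular, if $G$ has a path cover $\cP$ with $\ter(\cP)=X$ and $\ini(\cP)=Y$, then $G$ is Hamiltonian for all large $n$.
\end{lemma}

\begin{proof}
We have $\delta^0(H)=\Omega(n)$. If $H$ is not Hamiltonian along a subsequence, take $S,T\subseteq X$ from Corollary~\ref{cor:sparse}.
Then $X':=S$ and $Y':=\pi^{-1}(T)$ satisfy~(\ref{eq:witness}), a contradiction. For the last statement, let $\pi$ map the initial vertex of
each path to its terminal vertex.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $G$ be oriented and let $A\subseteq V$ with $a=\Omega(n)$. Suppose that almost all vertices of $G[A]$ have outdegree at least
$a/2-o(n)$, or that almost all have indegree at least $a/2-o(n)$. Then almost all vertices of $G[A]$ have both outdegree and indegree
$a/2+o(n)$, and $(A,A)$ is expanding.
\end{lemma}

\begin{proof}
By symmetry we may consider the outdegrees. Their average is less than $a/2$, so almost all of them are $a/2+o(n)$. Moreover, all but
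$o(n^2)$ pairs in $A$ are adjacent, which gives the statement about indegrees.

Suppose that $X',Y'\subseteq A$ satisfy~(\ref{eq:witness}). The set $X'\cap Y'$ spans $o(n^2)$ edges, so it has size $o(n)$.
Hence $|A\sm(X'\cup Y')|=o(n)$, and
\[
|X'|a/2-o(n^2)\le e(X',A)\le|X'|^2/2+o(n^2).
\]
Thus $|X'|\ge a-o(n)$. But then $|Y'|=o(n)$, a contradiction.
\end{proof}

Suppose now that Theorem~\ref{thm:main} is false, and let $G$ run through a sequence of counterexamples. Camion~\cite{Camion} proved that
every strongly connected tournament on at least three vertices is Hamiltonian. So $\alpha\ge2$, and~(\ref{eq:main}) gives
\begin{equation}\label{eq:half}
\delta^++\delta^-\ge n/2 .
\end{equation}

\subsection{Small minimum semi-degree}\label{sec:small}
Suppose first that $\delta^0(G)=o(n)$. Reversing all edges if necessary, we may assume that $\delta^+=o(n)$. Then
$\delta^-\ge n/2-o(n)$ by~(\ref{eq:half}), and $\alpha=o(n)$ by~(\ref{eq:main}) because $\delta^-<n/2$. By Lemma~\ref{lem:regular}, the pair $(V,V)$ is
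expanding and the set $L$ of vertices of outdegree less than $n/4$ has size $o(n)$.

Given $X\subseteq V$ and $u\in X$, an \emph{exit} of $u$ is an outneighbour of $u$ outside $X$. Call $X$ \emph{coverable} if $G[X]$ has a
path cover whose terminal vertices can be assigned distinct exits. If $L$ is coverable, extend these paths to their exits and add all
remaining vertices as trivial paths. This gives a path cover $\cP$ of $G$ with $\ter(\cP)=V\sm L$ and $|\ini(\cP)|=n-o(n)$.
The pair $(\ter(\cP),\ini(\cP))$ is expanding and has linear degrees, so $G$ is Hamiltonian by Lemma~\ref{lem:close}.

So $L$ is not coverable. Let $X$ be a minimal subset of $L$ which is not coverable, and put $m:=|X|\ge1$ and $r:=\alpha-1\ge1$. We claim that
\begin{equation}\label{eq:exits}
\text{every vertex of $X$ has at most $r$ exits.}
\end{equation}
Let $u\in X$ and take a path cover showing that $X\sm\{u\}$ is coverable. If $u$ is the exit assigned to one of the paths, append $u$
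to this path. Otherwise add $u$ as a trivial path. We obtain a path cover of $G[X]$ in which all terminal vertices other than $u$ have distinct
exits outside $X$. By Corollary~\ref{cor:GM} there is such a cover with at most $\alpha$ paths. Since $X$ is not coverable, $u$ is a terminal
vertex of this cover and all its exits are taken by the other paths. This proves~(\ref{eq:exits}).

Put $\lambda:=mr/(n-m)$. As $m$ and $r$ are both $o(n)$, we have $\lambda=o(r)$ and $\lambda=o(m)$. Averaging the indegrees over $V\sm X$ and
using~(\ref{eq:exits}) gives $\delta^-\le(n-m-1)/2+\lambda$. So~(\ref{eq:main}) implies that
\begin{equation}\label{eq:outX}
\delta^+\ge(m-1)/2+r-\lambda,\qquad\text{and hence}\qquad\delta^+(G[X])\ge(m-1)/2-\lambda .
\end{equation}
If $\lambda<1/2$, then $2\delta^+(G[X])\ge m-1$ by integrality, so $G[X]$ is a regular tournament. It has a Hamilton path by
Corollary~\ref{cor:GM}, and each of its vertices has at least $r-\lambda>0$ exits. Then $X$ is coverable, a contradiction.
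Thus $\lambda\ge1/2$, and so both $m$ and $r$ tend to infinity.

Let $X_1$ be the set of vertices in $X$ with at least $r/2$ exits. By~(\ref{eq:outX}) the average number of exits is at least $r-\lambda$.
Together with~(\ref{eq:exits}) this gives $|X\sm X_1|\le2m\lambda/r=o(m)$. Next let $Z$ be the set of vertices of indegree less than $m/4$ in
$G[X]$. The differences $d^+_{G[X]}(u)-d^-_{G[X]}(u)$ sum to zero. By~(\ref{eq:outX}), each is at least $-2\lambda$, and those with $u\in Z$ are at
least $m/5$. So $|Z|\le10\lambda$.

We can therefore greedily choose distinct outneighbours $z'\in X_1\sm Z$ for the vertices $z\in Z$. Let $G'$ be obtained from $G[X]$ by deleting
all the vertices $z$ and $z'$. Then $|G'|=m-o(m)$, $\delta^+(G')\ge m/2-o(m)$ and $\delta^-(G')\ge m/4-o(m)$.
Lemmas~\ref{lem:regular} and~\ref{lem:close}, applied to the sequence $G'$, show that $G'$ has a Hamilton cycle. In particular it has a Hamilton
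path ending in $X_1$. With the edges $zz'$ this forms a path cover of $G[X]$ by at most $10\lambda+1\le r/2$ paths, all ending in $X_1$.
Distinct exits can now be chosen greedily. So $X$ is coverable, a contradiction.

\subsection{Partitioning $G$ into two expanding pairs}\label{sec:structure}
We may now assume that $\delta^0(G)=\Omega(n)$. Let $S,T$ be given by Corollary~\ref{cor:sparse}. As in~\cite{Ha,KellyKO}, we consider the partition
\[
A:=S\sm T,\qquad B:=V\sm(S\cup T),\qquad C:=T\sm S,\qquad D:=S\cap T .
\]
Then $d\ge b-o(n)$ and $b\le\alpha+o(n)$. Reversing all edges and interchanging $S$ and $T$ interchanges $A$ and $C$ and fixes $B$ and $D$.
So each statement about $A$ below has a counterpart for $C$.

We have $\delta^+\le a/2+b+o(n)$. This follows by averaging the outdegrees over $A$ if $a=\Omega(n)$, and over $S$ if $a=o(n)$. Likewise
$\delta^-\le c/2+b+o(n)$. Hence
\[
\frac n2+b-o(n)\le\frac n2+\alpha-2\le\delta^++\delta^-\le\frac{a+c}2+2b+o(n)=\frac n2+b-\frac{d-b}2+o(n).
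\]
All these estimates must be tight up to $o(n)$, so
\begin{equation}\label{eq:tight}
d=b+o(n),\qquad\delta^+=a/2+b+o(n),\qquad\delta^-=c/2+b+o(n).
\end{equation}
Since $a\delta^+\le a^2/2+e(A,B)+e(S,T)$, and similarly for $C$, we also get
\begin{equation}\label{eq:complete}
e(A,B)=ab-o(n^2)\qquad\text{and}\qquad e(B,C)=bc-o(n^2).
\end{equation}

We claim that $a,c=\Omega(n)$. By symmetry it suffices to rule out $a=o(n)$. In this case~(\ref{eq:tight}) gives $b,d=\Omega(n)$, and almost all
vertices of $D$ have $b-o(n)$ outneighbours in $B$. Since $G$ is oriented and $D$ spans $o(n^2)$ edges, almost all vertices of $D$ have only $o(n)$
inneighbours outside $C$. So $\delta^-\le c+o(n)$, which gives $c\ge2b-o(n)$. On the other hand, $e(C,B)=o(n^2)$ by~(\ref{eq:complete}).
Averaging the indegrees over $B$ yields $\delta^-\le a+d+b/2+o(n)=3b/2+o(n)$, which gives $c\le b+o(n)$. This contradiction proves the claim.

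Almost all vertices of $A$ have $o(n)$ outneighbours in $T$, and thus at least $a/2-o(n)$ in $A$ by~(\ref{eq:tight}). So
Lemma~\ref{lem:regular} applies to $A$, and similarly to $C$. Put
\[
S_1:=A\cup D,\qquad T_1:=A\cup B,\qquad S_2:=B\cup C,\qquad T_2:=C\cup D .
\]
We next show that $(S_1,T_1)$ is expanding. Suppose that $X'\subseteq S_1$ and $Y'\subseteq T_1$ satisfy~(\ref{eq:witness}), so that
$|X'|+|Y'|\ge a+d-o(n)$. Some vertex of $X'$ has only $o(n)$ outneighbours in $Y'\cup T$, so
$|Y'|\le a+b-\delta^++o(n)=a/2+o(n)$. Consequently $|X'\cap A|\ge a/2-o(n)$. Then~(\ref{eq:complete}) implies that $|Y'\cap B|=o(n)$.
But now $X'\cap A$ and $Y'\cap A$ show that $(A,A)$ is not expanding, contrary to Lemma~\ref{lem:regular}.
By symmetry, $(S_2,T_2)$ is expanding too.

Almost all vertices of $S_1$ have at least $\delta^+-o(n)$ outneighbours in $T_1$. By Lemma~\ref{lem:regular} and~(\ref{eq:complete}), almost all vertices of
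$T_1$ have at least $a/2-o(n)$ inneighbours in $A\subseteq S_1$. The symmetric statements hold for $T_2$ and $S_2$. So we can fix a constant
$\kappa>0$ with $a,c,\delta^0(G)\ge2\kappa n$ such that, for $i=1,2$, almost all vertices of $S_i$ have at least $\kappa n$ outneighbours in $T_i$ and almost all
vertices of $T_i$ have at least $\kappa n$ inneighbours in $S_i$.

An exceptional vertex of $S_i$ has at least $\kappa n$ outneighbours in $T_{3-i}$, and we move it to $S_{3-i}$. Similarly, we move each exceptional vertex of
$T_i$ to $T_{3-i}$. All these $o(n)$ moves are made simultaneously. From now on $A,B,C,D$ refer to the current partitions $V=S_1\cup S_2=T_1\cup T_2$, that is,
\[
A=S_1\cap T_1,\qquad B=S_2\cap T_1,\qquad C=S_2\cap T_2,\qquad D=S_1\cap T_2 .
\]
Put $k:=|S_1|-|T_1|=|T_2|-|S_2|=d-b$. We have arranged the following:
\begin{itemize}
\item[(P1)] $(S_1,T_1)$ and $(S_2,T_2)$ are expanding and have linear degrees;
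\item[(P2)] $a,c\ge2\kappa n-o(n)$ and $|k|=o(n)$.
\end{itemize}
Only these two properties of the partitions will be used below. They are preserved if the indices $1$ and $2$ are interchanged, which changes the sign of $k$.
So we may assume that $k\ge0$.

\subsection{Balancing the two pairs}\label{sec:balance}
Put $\gamma:=\kappa/100$. As long as $k>0$, we make one of the following moves if possible. A vertex of $S_1$ with at least $\gamma n$ outneighbours in $T_2$ is
moved to $S_2$, or a vertex of $T_2$ with at least $\gamma n$ inneighbours in $S_1$ is moved to $T_1$. Each move decreases $k$ by one. So there are $o(n)$ moves, and
(P1) and (P2) still hold afterwards. At the end either $k=0$, or $k\ge1$ and every vertex lies on at most $2\gamma n$ of the $S_1$-$T_2$ edges.

Averaging the outdegrees over $A$ and the indegrees over $C$ gives
\[
\delta^+\le\frac{a-1}2+b+\frac{e(S_1,T_2)}{\kappa n}\qquad\text{and}\qquad
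\delta^-\le\frac{c-1}2+b+\frac{e(S_1,T_2)}{\kappa n}.
\]
Since $a+c=n-2b-k$, these bounds and~(\ref{eq:main}) imply that
\begin{equation}\label{eq:key}
\alpha\le b+1-\frac k2+\frac{2e(S_1,T_2)}{\kappa n}.
\end{equation}

We will find a path cover $\cP$ of $G$ with $o(n)$ edges such that the sets $X_i:=\ter(\cP)\cap S_i$ and $Y_i:=\ini(\cP)\cap T_i$ satisfy:
\begin{itemize}
\item[(P3)] $|X_i|=|Y_i|$ for $i=1,2$;
\item[(P4)] for some $i$ there is a path in $\cP$ which starts in $Y_i$ and ends in $X_{3-i}$.
\end{itemize}
We specify $\cP$ by its edge set $F$. Note that (P3) holds if $F$ consists of exactly $k$ edges from $S_1$ to $T_2$, and that (P4) holds if some vertex of $B\cup D$ is
not incident with $F$. No vertex of $B$ lies on an $S_1$-$T_2$ edge.

\medskip\noindent
\textbf{Case 1.} \emph{$k\ge1$ and $e(S_1,T_2)<k\kappa n/4$.}

\smallskip\noindent
By~(\ref{eq:key}) we have $\alpha<b+1$, so $\alpha\le b$ and in particular $B\ne\emptyset$. By Corollary~\ref{cor:GM}, $G[D]$ has a path cover with at most $b$ paths.
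This cover has at least $d-b=k$ edges. Let $F$ consist of $k$ of them.

\medskip\noindent
\textbf{Case 2.} \emph{$k\ge1$ and $e(S_1,T_2)\ge k\kappa n/4$.}

\smallskip\noindent
Any set of at most $3k$ vertices meets at most $6k\gamma n<k\kappa n/4$ of the $S_1$-$T_2$ edges. So we can greedily choose a matching $F$ of $k$ such edges.
If $B=\emptyset$, then $d=k$ and we can choose $F$ to avoid $D$.

\medskip\noindent
\textbf{Case 3.} \emph{$k=0$.}

\smallskip\noindent
If $B\ne\emptyset$, take $F:=\emptyset$. Otherwise $b=d=0$, so $S_1=T_1=A$ and $S_2=T_2=C$. As $\alpha\ge2$, inequality~(\ref{eq:key}) gives $e(A,C)\ge\kappa n/2$.
Interchanging the indices gives $e(C,A)\ge\kappa n/2$. By~(\ref{eq:half}) the underlying graph of $G$ has minimum degree at least $n/2$. It is therefore $2$-connected, and
so there are two disjoint edges between $A$ and $C$. Suppose that they have the same direction. At most two edges between $A$ and $C$ meet both of them, so some edge in the
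opposite direction is disjoint from one of them. In either case we find an $A$-$C$ edge and a $C$-$A$ edge which are disjoint. Let $F$ consist of these two edges.
Then $|X_1|=|Y_1|=a-1$ and $|X_2|=|Y_2|=c-1$, and either edge verifies (P4).

\subsection{Closing up a Hamilton cycle}
Since $\cP$ has $o(n)$ edges, (P1) implies that $(X_1,Y_1)$ and $(X_2,Y_2)$ are expanding and have linear degrees. Say that a path of $\cP$ has \emph{type} $(i,j)$ if it starts
in $Y_i$ and ends in $X_j$. By (P3) the numbers of paths of types $(1,2)$ and $(2,1)$ are equal, and by (P4) they are positive.

Define a bijection $\pi:Y_2\to X_2$ as follows. The initial vertex of each path of type $(2,2)$ is mapped to its terminal vertex. The initial vertices of the paths of type $(2,1)$ are
mapped bijectively to the terminal vertices of the paths of type $(1,2)$. By Lemma~\ref{lem:close}, the resulting digraph $H$ on $X_2$ has a Hamilton cycle. It corresponds to a
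set $M$ of $X_2$-$Y_2$ edges of $G$ in which each vertex of $X_2$ occurs once as a tail and each vertex of $Y_2$ occurs once as a head.

Adding $M$ to $\cP$ creates no cycle. Indeed, such a cycle would consist of edges of $M$ and paths of type $(2,2)$ only. It would thus correspond to a cycle which is contained in our
Hamilton cycle of $H$ but misses the terminal vertices of the paths of type $(1,2)$, and this is impossible. So we obtain a path cover of $G$ whose set of initial vertices is $Y_1$ and whose
set of terminal vertices is $X_1$. A second application of Lemma~\ref{lem:close} shows that $G$ is Hamiltonian for large $n$. This contradiction completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:Ore}}\label{sec:Ore}

We may assume that $\eps<1$. Suppose that $G$ runs through a sequence of counterexamples, with the conventions of Section~\ref{sec:expanding}.
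If some vertex $x$ had outdegree less than $\eps n/2$, then at least $(1-\eps/2)n-1$ vertices would have indegree at least $(1+\eps)n/2$. For large $n$ this gives more than
$n^2/2$ edges, which is impossible. The same argument applies to indegrees, so $\delta^0(G)\ge\eps n/2$.

Take $S,T$ from Corollary~\ref{cor:sparse} and define $A,B,C,D$ as at the beginning of Section~\ref{sec:structure}. So $d\ge b-o(n)$ and $b\le\alpha+o(n)$. Almost all vertices of $S$
have $o(n)$ outneighbours in $T$. We claim that $\Omega(n)$ vertices $x\in S$ satisfy
\[
d^+(x)\le a/2+b+\eps n/4 .
\]
If $a=o(n)$, this holds for almost all $x\in S$. If $a=\Omega(n)$, then by Markov's inequality $\Omega(n)$ vertices of $G[A]$ have outdegree at most $a/2+\eps n/5$, and almost all of these
are as required. Similarly, $\Omega(n)$ vertices $y\in T$ satisfy $d^-(y)\le c/2+b+\eps n/4$. As $e(S,T)=o(n^2)$, we can choose such vertices $x\ne y$ with $xy\notin E(G)$. Then
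\[
d^+(x)+d^-(y)\le\frac n2+b-\frac{d-b}2+\frac{\eps n}2\le\frac n2+\alpha+\frac{\eps n}2+o(n),
\]
contrary to the hypothesis of the theorem.\qed

\begin{thebibliography}{99}

\bibitem{Bondy} J.A.~Bondy, A short proof of the Chen--Manalastas theorem,
\emph{Discrete Math.} \textbf{146} (1995), 289--292.

\bibitem{Camion} P.~Camion, Chemins et circuits hamiltoniens des graphes complets,
\emph{C.~R. Acad. Sci. Paris} \textbf{249} (1959), 2151--2152.

\bibitem{CCDOW} Y.~Chang, Y.~Cheng, T.~Dai, Q.~Ouyang and G.~Wang, An exact Ore-degree condition for Hamilton cycles in oriented graphs,
arXiv:2507.04273.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits,
\emph{Discrete Math.} \textbf{2} (1972), 111--113.

\bibitem{GM} T.~Gallai and A.N.~Milgram, Verallgemeinerung eines graphentheoretischen Satzes von R\'edei,
\emph{Acta Sci. Math. (Szeged)} \textbf{21} (1960), 181--186.

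\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien,
\emph{C.~R. Acad. Sci. Paris} \textbf{251} (1960), 495--497.

\bibitem{Ha} R.~H\"aggkvist, Hamilton cycles in oriented graphs,
\emph{Combin. Probab. Comput.} \textbf{2} (1993), 25--32.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in oriented graphs, in
\emph{Combinatorics, Geometry and Probability}, Cambridge University Press, 1997, 339--353.

\bibitem{KeevashKO} P.~Keevash, D.~K\"uhn and D.~Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs,
\emph{J. London Math. Soc.} \textbf{79} (2009), 144--166.

\bibitem{KellyKO} L.~Kelly, D.~K\"uhn and D.~Osthus, A Dirac-type result on Hamilton cycles in oriented graphs,
\emph{Combin. Probab. Comput.} \textbf{17} (2008), 689--709.

\bibitem{survey} D.~K\"uhn and D.~Osthus, A survey on Hamilton cycles in directed graphs,
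\emph{European J. Combin.} \textbf{33} (2012), 750--766; arXiv:1006.0590.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences in digraphs,
\emph{J. Combin. Theory Ser.~B} \textbf{100} (2010), 367--380.

\bibitem{LN} C.~Li and B.~Ning, A near-linear Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs,
arXiv:2610.10292.

\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs,
\emph{Electron. J. Combin.} \textbf{25} (2018); arXiv:1507.04472.

\bibitem{LPY} A.~Lo, V.~Patel and M.A.~Y{\i}ld{\i}z, Hamilton cycles in dense regular digraphs and oriented graphs,
\emph{J. Combin. Theory Ser.~B} \textbf{164} (2024), 119--160.

\bibitem{NW} C.St.J.A.~Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in
\emph{Studies in Pure Mathematics}, Academic Press, 1971, 157--183.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs,
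\emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

\bibitem{Th} C.~Thomassen, Long cycles in digraphs with constraints on the degrees, in
\emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. \textbf{38}, Cambridge University Press, 1979, 211--228.

\end{thebibliography}

\end{document}
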